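\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Reduction of Symmetry from $SL(2n)$ to $Sp(2n)$ and Saturation of the Branching Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reducing the symmetry group from $SL(2n,\CC)$ to $Sp(2n,\CC)$ creates new
invariant pairings between representations. Up to scaling of the highest
weights, their existence is governed by known linear inequalities.
In this paper we show that no scaling is needed: the inequalities and one
parity condition determine exactly which irreducible components occur.
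This saturation property was previously known for $n\le 5$.

We regard a pairing as an invariant trilinear form whose third argument is
built from the symplectic form, and we let that form degenerate.
An extremal degeneration splits into clusters, and the only obstruction to
saturation comes from clusters of odd weight. The proof is completed by
showing that two odd clusters always interact.
\end{abstract}

\section{Introduction}

Let $V_\lambda$ be the irreducible representation of $GL(2n,\CC)$ with highest
weight $\lambda$, and let $U_\mu$ be the irreducible representation of
$Sp(2n,\CC)$ with highest weight $\mu$. Since $U_\mu$ is self-dual, it occurs in
$V_\lambda$ exactly when there is a non-zero $Sp(2n,\CC)$-invariant pairing
\begin{equation}\label{pairing}
V_\lambda\otimes U_\mu\to\CC.
\end{equation}
The action of the center forces $|\lambda|\equiv|\mu|\pmod 2$.
The pairs $(\lambda,\mu)$ admitting such a pairing form a semigroup, and the cone
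it spans is given by explicit inequalities \cite{BS}. The saturation problem asks
whether the semigroup contains every integral point of this cone that has the right
parity.

For tensor products of representations of $GL(n)$, saturation is a theorem of
Knutson and Tao \cite{KT}. It has since been proved for the Newell-Littlewood
numbers \cite{Mi} and for tensor products of representations of $Spin(2n)$
\cite{OA}, while it fails for tensor products of representations of $Sp(2n)$.
The problem for branching rules was taken up by Pasquier and Ressayre \cite{PR}.
They proved saturation for several pairs of groups, including
$Sp(2n)\subset SL(2n)$ with $n\le5$, and this is still the range recorded in the
recent work of Fei \cite{Fe}. We settle the problem for all $n$
(Theorem \ref{main}):
\[
U_\mu\subset V_\lambda\quad\Longleftrightarrow\quad
|\lambda|\equiv|\mu|\pmod 2\ \text{ and }\
U_{k\mu}\subset V_{k\lambda}\text{ for some }k\ge1.
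\]

Our interest in this pair of groups comes from Frenkel and Libine \cite{FL}. They reduce the symmetry
from $SU(2,2)$ to $Sp(4,\mathbb R)$ in order to obtain invariant trilinear forms on
representations that did not interact before. We likewise describe the effect of
the reduction by trilinear forms, replacing \eqref{pairing} with
$GL(2n,\CC)$-invariant maps
\[
V_\lambda\otimes V_\mu\otimes V_\nu\to\CC,\qquad
\nu=(\kappa_1,\kappa_1,\dots,\kappa_n,\kappa_n),
\]
where the third factor carries the powers of the symplectic form. The inequalities
give a suitable real $\nu$, and the task is to make it integral. An extremal $\nu$
is half-integral, with the fractions concentrated on odd cycles in a graph. We
remove these cycles by a dimension count which forces two of them to interact.

The methods draw on several other sources. Condition \eqref{ballot} below is a
geometric form of the flag conditions in the branching rules of Sundaram \cite{Su}
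and Kwon \cite{Kw}. The use of an extremal solution and the variation in
Lemma \ref{mirror} are modelled on the largest lifts and the molting of \cite{KT}.
Half-integral loops appear in \cite{Mi}, alternating paths go back to Edmonds
\cite{Ed}, and counting extensions to Schofield \cite{Sc}. Besides standard
invariant theory, we use one outside result, the saturation theorem of Kushwaha,
Raghavan and Viswanath (Theorem \ref{KRV}).

The paper is arranged in the following way. In Section \ref{s2} we translate the
problem into one about triples of filtrations
(Propositions \ref{degenerate} and \ref{lift}). In Section \ref{s3} we decompose an
extremal triple into clusters. Finally, in Section \ref{s4} we study the
interaction of two odd clusters and prove saturation.

\section{Filtrations and Invariant Trilinear Forms}\label{s2}

\subsection{Semistable Triples}

A filtration $F$ of a complex vector space $V$ is a decreasing family of subspaces
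$F^{\ge c}$, $c\in\mathbb R$. Its \emph{jumps} are the numbers $c$, counted
$\dim F^{\ge c}/F^{>c}$ times. For a subspace $S$, let $\deg_FS$ be the sum of the
jumps of the induced filtration. For a triple $(F,H,N)$ put
$\deg=\deg_F+\deg_H+\deg_N$. The triple is \emph{semistable} if $\deg V=0$ and
$\deg S\le0$ for all $S$. It is \emph{stable} if, in addition, $\deg S<0$ for
$0\ne S\ne V$. We recall two standard facts \cite{FW,To}.

First, semistable triples form an abelian category whose morphisms are strict for
each filtration. Subobjects are the subspaces of degree zero, and simple objects
are the stable triples. The direct sum of the composition factors of a triple lies
in the closure of its $GL(V)$-orbit.

Second, a filtration $F$ with integral jumps $\lambda$ determines a highest weight
vector $v_F\in V_\lambda$ up to a scalar. A triple with integral jumps
$\lambda,\mu,\nu$ is semistable if and only if, for some $k\ge1$, an invariant
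trilinear form on $V_{k\lambda}\otimes V_{k\mu}\otimes V_{k\nu}$ is non-zero at
$v_F^k\otimes v_H^k\otimes v_N^k$.

The jumps of $F$ and $H$ will always be integers. We specify $N$ by a basis and a
real \emph{level} $\nu(v)$ for each basis vector, so that $N^{\ge c}$ is spanned
by the vectors of level at least $c$. In terms of the Pl\"ucker coordinates $p_J$,
\begin{equation}\label{min}
\deg_NS=\min\Bigl\{\sum_{v\in J}\nu(v);\ p_J(S)\ne0\Bigr\}.
\end{equation}
In particular, a stable triple stays stable under a small change of the levels that
preserves their sum.

Let $P,Q$ be semistable and $f,g\in\Hom(Q,P)$. Replacing the filtrations $F,H$ of
$P\oplus Q$ with $(1+f)F$, $(1+g)H$ gives an extension with subobject $P$ and
quotient $Q$. It splits if and only if some $h\in\Hom(Q,P)$ preserves $N$, while
$h-f$ preserves $F$ and $h-g$ preserves $H$.

\begin{lem}\label{round}
Let $E=P_1\oplus\dots\oplus P_k$ carry an iterated extension of stable triples
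$P_i$, with $P_1$ a subobject and $N$ given by bases of the $P_i$. Suppose that the
extension between any two consecutive factors is non-split. Change the levels by
numbers $\delta(v)$ of total sum zero, so that all levels become integers and the
positive $\delta(v)$ add up to at most $1$. If $k>1$, assume that $\delta\le0$ on
$P_1$, $\delta\ge0$ on $P_k$ and $\delta=0$ elsewhere. Then the new triple is
semistable.
\end{lem}

\begin{proof}
A stable subobject other than $P_1$ would split one of the consecutive extensions.
By induction, the non-zero subspaces of degree zero are the $P_1+\dots+P_i$. Their
degrees do not increase. By \eqref{min}, the degree of any other non-zero subspace
goes from a negative number to an integer less than $1$.
\end{proof}

\subsection{Degenerations of the Symplectic Form}

A \emph{datum} of rank $n$ consists of a weakly decreasing $\lambda\in\ZZ^{2n}$ and
a partition $\mu$ with $\ell\le n$ non-zero parts. It is \emph{even} or \emph{odd}
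according to the parity of $|\lambda|+|\mu|$. It is \emph{admissible} if
$U_{k\mu}\subset V_{k\lambda}$ for some $k\ge1$. The union of data is formed by
merging the lists of parts.

Let $\dim V=2n$, let $F$ have jumps $\lambda$, and let $H$ have jumps $\mu$ padded
with zeros. Write $H^+=H^{>0}$. We call $(F,H,N)$ a \emph{boundary triple} for this
datum if every jump of $N$ has even multiplicity and
\begin{equation}\label{ballot}
\operatorname{rank}\bigl(H^+\to V/N^{>c}\bigr)\le\tfrac12\dim V/N^{>c}
\qquad\text{for all }c.
\end{equation}
This condition passes to direct sums and to orbit closures.

Choose a basis adapted to both $N$ and $H^+$. A basis vector has one of two
\emph{types}: it is \emph{marked} if it lies in $H^+$, and \emph{unmarked}
otherwise. Divide the basis into pairs of vectors of equal level, called
\emph{planes}. A plane is marked, unmarked or \emph{mixed}, according to the types
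of its two vectors. We use only \emph{regular} pairings, those in which no level
contains both a marked and an unmarked plane. Such pairings always exist. Put
\[
D(c)=\#\{\text{unmarked planes of level}\le c\}
-\#\{\text{marked planes of level}\le c\}.
\]
Then \eqref{ballot} says that $D\ge0$. If the planes of level $c$ are added in any
order, the partial counts stay between $D(c-0)$ and $D(c)$. Hence \eqref{ballot}
survives any small change of the levels of the planes.

\begin{prop}\label{degenerate}
Every admissible datum has a semistable boundary triple.
\end{prop}

\begin{proof}
We use horospherical contraction \cite{Po}. Let $X$ be the cone of vectors
$v_F\otimes v_H$ and put
\[
R=\CC[X]\otimes\CC[\Lambda^2V]
=\bigoplus_{k,\kappa}V_{k\lambda}^*\otimes V_{k\mu}^*\otimes
V^*_{(\kappa_1,\kappa_1,\dots,\kappa_n,\kappa_n)},
\]
where $\kappa$ runs over partitions with at most $n$ parts. Let $I$ be the ideal of
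functions vanishing whenever $\pi\in\Lambda^2V$ is non-degenerate and $H^+$ is
isotropic for the symplectic form $\pi^{-1}$.

Admissibility gives a symplectic invariant that is non-zero on an isotropic $H$.
It extends to a $GL(V)$-invariant function on $X\times\{\pi\text{ non-degenerate}\}$.
Subtracting a constant from all $\lambda_i$, which we may do, multiplies this
function by a power of the Pfaffian. So we may assume that it lies in $R$. Its
powers show that $(R/I)^{GL(V)}$ is non-zero in infinitely many degrees $k$. In
degree $k=0$ there are only constants.

Filter $R$ by $\kappa$, ordered by size and then lexicographically. Then
$\operatorname{gr}R$ is the coordinate ring of the tuples $(v_F\otimes v_H,p_1,\dots,p_n)$,
where the $p_i\in\Lambda^{2i}V$ are Pl\"ucker vectors of nested subspaces or zero.
The coordinates of $p_i$ are the symbols of the coordinates of $\pi^i$. The algebra
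$(\operatorname{gr}R/\operatorname{gr}I)^{GL(V)}$ is finitely generated and
infinite-dimensional. It therefore contains a non-nilpotent element of some
multidegree $(k,\kappa)$ with $k>0$. This element is non-zero at a zero of
$\operatorname{gr}I$. There the $p_i$ with $\kappa_i>\kappa_{i+1}$ are non-zero.
They define a filtration $N$ with jumps $\kappa_i/k$, each taken twice, and
$(F,H,N)$ is semistable.

If $H^+$ is isotropic, then $h\wedge\pi^i=0$ for all $h\in\Lambda^{n-i+1}H^+$.
These equations are linear in the Pl\"ucker vector of $H^+$. After multiplication
by arbitrary sections of the complementary degree they give elements of $I$, each
lying in a single $\kappa$-component. Thus $h\wedge p_i=0$ at our point, which is
\eqref{ballot}.
\end{proof}

For a permutation $w$, let $K(\nu,w,\mu)\subset V_\nu\otimes V_\mu$ be the
Kostant-Kumar module, generated by the product $v_\nu\otimes v_{w\mu}$ of extremal
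weight vectors.

\begin{thm}[\cite{KRV}]\label{KRV}
Suppose that $w$ avoids the pattern $312$ or avoids the pattern $231$. If
$V_{k\eta}$ occurs in $K(k\nu,w,k\mu)$ for some $k\ge1$, then $V_\eta$ occurs in
$K(\nu,w,\mu)$.
\end{thm}

\begin{prop}\label{lift}
If $(\lambda,\mu)$ has a semistable boundary triple with integral jumps, then
$U_\mu\subset V_\lambda$. Hence, if it has one with rational jumps, it is
admissible.
\end{prop}

\begin{proof}
Let $\nu$ be the jumps of $N$. Take a basis $e_1,\dots,e_{2n}$, let $N_0$ give
$e_i$ the level $\nu_i$, and let $H_0$ give $e_{2n+2-2i}$ the jump $\mu_i$ and the
other vectors the jump $0$. Then $v_{N_0}\otimes v_{H_0}=v_\nu\otimes v_{w\mu}$ for
\[
w=(2n,2n-2,\dots,4,2,1,3,\dots,2n-1),
\]
which avoids $231$. By ordering the planes, refine $N$ to a flag having every even
dimension and still satisfying \eqref{ballot}. These inequalities are the Schubert
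conditions which say that $(N,H)$ lies in the closure of the orbit of $(N_0,H_0)$.
Semistability therefore gives $V_{k\lambda}^*\subset K(k\nu,w,k\mu)$ for some $k$.
By Theorem \ref{KRV} we may take $k=1$. So there is an invariant trilinear form $s$
with $s(\cdot,v_{H_0},v_{N_0})\ne0$.

Put $\pi_t=\sum_it^ie_{2i-1}\wedge e_{2i}$. Let $v_t\in V_\nu$ be the Cartan product
of the $\pi_t^i$, taken $\nu_{2i}-\nu_{2i+1}$ times for $i<n$, twisted by
$\det^{\nu_{2n}}$. It is fixed by $Sp(\pi_t)$, and its line tends to that of
$v_{N_0}$ as $t\to0$. For small $t\ne0$ the $Sp(\pi_t)$-invariant form
$s(\cdot,\cdot,v_t)$ is thus non-zero on $V_\lambda\otimes v_{H_0}$. Since $H_0^+$
is isotropic, $v_{H_0}$ generates $U_\mu$.
\end{proof}

\subsection{A Lorentzian Form on Data}

Let $m_c$ and $p_c$ be the multiplicities of $c$ in $\lambda$ and $\mu$, and put
$z=n-\ell$. For two data, distinguished by primes, define
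\[
B=2n'n''-2z'z''-\sum_cm'_cm''_c-\sum_{c>0}p'_cp''_c.
\]

\begin{lem}\label{hodge}
Suppose that both data are odd and admissible, and that neither is a union of two or
more admissible data of positive rank. Then $B>0$.
\end{lem}

\begin{proof}
Consider one such datum. The group $Sp(2n,\CC)$ acts on the variety of pairs $(F,H)$
with $H^+$ isotropic, and there is a semistable point with a closed orbit in the
semistable locus. Its stabilizer is reductive. If the stabilizer is infinite, a
one-parameter subgroup gives a grading $V=\bigoplus V^a$ compatible with $F$ and
$H$. Restricting an invariant section, we see that the data of $V^0$ and of the
spaces $V^a\oplus V^{-a}$ are admissible. Hence $V=V^a\oplus V^{-a}$ for a single
$a>0$. The subgroup acts trivially on $v_F\otimes v_H$, so the jumps on $V^a$ and on
$V^{-a}$ have equal sums. Then the datum is even, a contradiction.

So the stabilizer is finite, and the variety has dimension at least $2n^2+n$:
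\[
\tfrac12\Bigl(4n^2-\sum m_c^2\Bigr)
+\tfrac12\Bigl(2n^2+n-\sum_{c>0}p_c^2-2z^2-z\Bigr)\ge2n^2+n.
\]
Thus $2n^2>2z^2+\sum m_c^2+\sum_{c>0}p_c^2$. This holds for both data, and the
Cauchy-Schwarz inequality gives $B>0$.
\end{proof}

\section{Structure of an Extremal Triple}\label{s3}

In this section we fix a datum that has a semistable boundary triple.

\subsection{The Graph of Pieces}

The jumps $\nu$ of such triples have a fixed sum. They are bounded, because a line
in the top step of $N$ shows that $\nu_1+\lambda_{2n}\le0$. They also form a closed
set. Indeed, along a subsequence we may keep constant both the multiplicities of
$\nu$ and the finite set of arrays of intersection dimensions realized by subspaces.
Any member of the subsequence is then a semistable boundary triple for the limiting
jumps.

Choose a semistable boundary triple with $\sum\nu_i^2$ maximal. Passing to its
composition factors, we may assume that it is a direct sum of stable triples, which
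we call \emph{pieces}. Choose in each piece a basis adapted to $N$ and $H^+$, so
that the bases of isomorphic pieces correspond under fixed isomorphisms.
Corresponding vectors in distinct pieces are called \emph{twins}. A regular pairing
defines a graph whose vertices are the pieces and whose edges are the planes; loops
are allowed. The results of this section hold for every regular pairing.

\begin{lem}\label{graph}
Each component of the graph is a tree or contains exactly one cycle, of odd length.
All levels are integers, except that the levels along a cycle may all lie in
$\frac12+\ZZ$. In the latter case we call the cycle \emph{fractional}. A component
has a fractional cycle if and only if its contribution to $|\lambda|+|\mu|$ is odd.
\end{lem}

\begin{proof}
Suppose that a non-zero function $\delta$ on the planes has sum zero over the basis
of each piece. For small $\eps$, both $\nu+\eps\delta$ and $\nu-\eps\delta$ give
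semistable boundary triples. One of them has a larger sum of squares, which is
impossible. So the columns of the unsigned incidence matrix are independent, and
this is the first assertion.

The sum of the levels in a piece is an integer. Removing leaves one at a time shows
that the levels off the cycle are integers. Consecutive levels on the odd cycle then
have integral sums. Finally, the contribution to $|\lambda|+|\mu|$ is $-2$ times the
sum of the levels of the planes.
\end{proof}

\subsection{Variations of the Triple}

Declare the basis orthonormal and regard $\nu$ as a diagonal operator. A subspace
$S$ of degree zero has the form $\bigoplus P\otimes S_P$, where $P$ runs over the
isomorphism classes of pieces and $S_P$ is a subspace of the multiplicity space. So
the orthogonal projection $\Pi_S$ has non-zero off-diagonal entries only between
twins. Its diagonal entries $\tau_S(v)\in[0,1]$ are constant on each piece.

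\begin{lem}\label{vary}
Let $\delta$ be a traceless self-adjoint operator which commutes with $\nu$ and has
no entries between twins. Let $N_\eps$ be the filtration defined by $\nu+\eps\delta$.
Let $f$ map the marked vectors of level $a$ into the span of the unmarked vectors of
level $b<a$ and annihilate the other basis vectors. Assume that, for some sum of
pieces $A$, we have $f(V)\subset A$ and $f(A)=0$. Suppose that
\begin{equation}\label{test}
\sum_v\delta_{vv}\,\tau_S(v)\le0
\quad\text{whenever }\deg S=0\text{ and }f(S)\subset S.
\end{equation}
Then $(F,(1+f)H,N_\eps)$ is semistable for small $\eps>0$.
\end{lem}

\begin{proof}
The triple $(F,(1+f)H,N)$ is an extension of $V/A$ by $A$, so it is semistable. Let
$S$ have degree zero in it. Put $S_A=S\cap A$, and let $\bar S$ be the image of $S$
in $V/A$. Both have degree zero, and $S/S_A\to\bar S$ is an isomorphism of triples.

Let $s\in\bar S$ be a combination of marked vectors of level $a$. Its lift $s+s'$,
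with $s'\in A$, satisfies $s'\in N^{\ge a}+S_A$ and $s'-f(s)\in H^++S_A$. The space
$S_A$ is graded by level and type, so $f(s)\in S_A$. Hence $f(S)\subset S$, and $S$
has degree zero in the original triple as well.

Averaging \eqref{min} over an eigenbasis with weights $|p_J(S)|^2$ gives
\[
\deg_{N_\eps}S\le\tr\bigl(\Pi_S(\nu+\eps\delta)\bigr)
=\deg_NS+\eps\sum_v\delta_{vv}\tau_S(v)\le\deg_NS.
\]
Subspaces of negative degree keep a negative degree for small $\eps$, since only
finitely many arrays of intersection dimensions occur.
\end{proof}

Let $m$ be a plane formed by twins $x\in P$ and $x'\in P'$. We say that its component
is \emph{symmetric with center $m$} if removing $m$ leaves two trees which are mirror
images of each other, with corresponding vectors being twins.

\begin{lem}\label{mirror}
If the component is symmetric with center $m$, then all its other planes are mixed.
If it is not, there is an operator $\delta_m$ as in Lemma \ref{vary}, supported on the
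vectors of the component other than $x,x'$, with $\tr(\nu\delta_m)=0$. Its diagonal
entries add up to $1$ on $P$, to $-1$ on $P'$, and to $0$ on every other piece.
\end{lem}

\begin{proof}
Let $\Theta,\Theta'$ be maximal disjoint mirror image subtrees rooted at $P,P'$.
Consider mirror image planes $(u,w)$, $(u',w')$ of these trees, with $u$ nearer to
the root. If $u$ and $w$ had the same type, the planes $(u,u')$, $(w,w')$ would give
a regular pairing with an even cycle through $m$. This contradicts Lemma \ref{graph}
and proves the first statement.

If the component is not symmetric, the two trees contain mirror image vectors $u,u'$
lying neither in $m$ nor in their edges. Let $w,w'$ be the partners of $u,u'$. Then
$w\ne u'$, as otherwise there is an even cycle.

We claim that $w,w'$ are not twins. If they are, maximality puts one of them, say $w$,
in a piece of $\Theta\cup\Theta'$. Exchange the partners of $w'$ and of the mirror
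image of $w$, if these two vectors differ. The pairing stays regular, and the pieces
of $\Theta\cup\Theta'$ now span more edges than vertices. This contradicts
Lemma \ref{graph}.

Define $\delta_m$ to be $+1,-1,+1,\dots$ on the successive planes of the path from $P$
to the piece of $u$, and give $u$ itself the next value. Use the opposite values on
the mirror image. On the span of $w,w'$ let $\delta_m$ interchange the two vectors,
and let it vanish elsewhere. The stated properties follow.
\end{proof}

\begin{prop}\label{spread}
Let $q$ be an unmarked plane of level $b$ and $m$ a marked plane of level $a>b$.
\begin{enumerate}
\item It is impossible that $D\ge2$ on $[b,a)$, $D(b-0)\ge1$ and $D(a)\ge1$.
\item If $D\ge1$ on $[b,a)$ and $q,m$ lie in different components, then one of them
is the center of a symmetric component.
\end{enumerate}
\end{prop}

\begin{proof}
Write $m=(x,x')$ and $q=(y,y')$. Let $\delta_0$ be $1$ on $m$, $-1$ on $q$ and zero
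elsewhere. If either assertion fails, we find $\delta$ and $f$ as in
Lemma \ref{vary} which give a boundary triple, with $\tr(\nu\delta)=2(a-b)>0$. This
contradicts the maximality of $\sum\nu_i^2$. The map $f$ will annihilate all basis
vectors other than $x,x'$ and take values in the span of $y,y'$. It therefore affects
\eqref{ballot} only at cuts that separate $q$ from $m$, where it raises the left side
by at most $\operatorname{rank}f$.

1. Take $\delta=\delta_0$. Discard a vector of $m$ together with a vector of $q$
whenever they lie in the same piece. Let $f$ map the remaining vectors of $m$ (the
sources) bijectively to the remaining vectors of $q$ (the targets). If $f(S)\subset S$,
then
\[
\sum_{\text{sources}}\tau_S\le\dim f(S)\le\sum_{\text{targets}}\tau_S,
\]
which is \eqref{test}. By hypothesis, \eqref{ballot} has slack at least $2$ at every
cut of $N_\eps$ separating $q$ from $m$.

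2. Suppose that neither plane is such a center. If $x,x'$ are twins, add $\delta_m$ to
$\delta_0$ and let $\alpha$ be the coordinate function $x^*$. Otherwise let
$\alpha=x^*+x'^*$. If $y,y'$ are twins, subtract $\delta_q$ and let $\beta=y$.
Otherwise let $\beta=y+y'$. Put $f=\alpha(\cdot)\beta$. The sum in \eqref{test} is
the difference of a first term, equal to $2\tau_S(x)$ or $\tau_S(x)+\tau_S(x')$, and a
second term, equal to $2\tau_S(y)$ or $\tau_S(y)+\tau_S(y')$.

If $f(S)\subset S$, then $\alpha(S)=0$ or $\beta\in S$. The space $S$ is graded by the
classes of twins. So in the first case the first term is $0$, and in the second case
the second term is $2$. This proves \eqref{test}.

The jumps of $N_\eps$ have even multiplicities. A cut of $N_\eps$ divides a level into
two sets of planes, except that it may separate the eigenvectors $w\pm w'$ from the
proof of Lemma \ref{mirror}. In that case the rank in \eqref{ballot} is the same as
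for a cut by planes, possibly after interchanging $w$ and $w'$. The interchanged
pairing is regular, because $u,u'$ have the same type. Hence \eqref{ballot} holds
before $f$ is applied, with slack at least $1$ at the cuts separating $q$ from $m$.
As $f$ has rank one, it holds afterwards.
\end{proof}

\subsection{Clusters}

Since $D\ge0$, we can match the marked planes with distinct unmarked planes of
strictly lower levels. Fix such a matching. A matched pair $(q,m)$, with levels $b<a$,
is called a \emph{couple}; the remaining unmarked planes are \emph{unmatched}. Then
$D(c)$ is the number of couples with $b\le c<a$ plus the number of unmatched planes of
level at most $c$.

A \emph{cluster} is a minimal union of components that contains, with one plane of a
couple, the other. Each cluster is a semistable boundary triple. We call it even or odd
according to its datum. Lemmas \ref{graph}, \ref{mirror} and
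Proposition \ref{spread} give:

\begin{cor}\label{star}
An even cluster has integral levels. An odd cluster consists of one component with a
fractional cycle, its \emph{core}, and of symmetric trees whose centers are coupled to
planes of the core.
\end{cor}

We call these centers \emph{central planes}, and their two pieces central pieces.

\section{Interaction of Odd Clusters}\label{s4}

In this section we show that an even datum with a semistable boundary triple has one
with integral jumps. Suppose not, and take a counterexample of smallest rank.

Its extremal triple has at least two odd clusters $V'$ and $V''$. There are no other
clusters. Otherwise $V'\oplus V''$ and its complement would be even of smaller rank,
and we could add their integral triples.

The data of $V'$ and $V''$ are admissible by Proposition \ref{lift}. Suppose that the
datum of $V'$ were a non-trivial union of admissible data. Join an odd one of these to
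$V''$ and keep the rest apart. By Proposition \ref{degenerate}, we would again have two
even data of smaller rank with semistable boundary triples, which is impossible. The
same applies to $V''$, so Lemma \ref{hodge} gives
\begin{equation}\label{positive}
B>0
\end{equation}
for the data of $V'$ and $V''$.

\subsection{Routes}

Fix one of the clusters and number its pieces as follows. First come the pieces on the
cycle. Then come the other pieces of the core, each joined by a plane to an earlier
piece. For each symmetric tree we then list its two central pieces, followed by its
other pieces, each joined to an earlier one.

A non-central plane off the cycle has an \emph{inner} vector, in the earlier piece, and
an \emph{outer} vector. Order the planes by the time at which both their pieces have
appeared. In a couple not contained in the cycle, call the earlier plane \emph{leading}
and the later one \emph{trailing}. A trailing plane has integral level.

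A \emph{route} is a sequence of distinct pieces $P_0,\dots,P_k$ with signs
$\eps_0,\dots,\eps_k$, where $P_0$ is the only one on the cycle. It prescribes a
modification of the triple. The levels along the cycle are changed by $\pm\frac12$
alternately, both fractional vectors of $P_0$ being changed by $\eps_0/2$. This is
possible because the cycle is odd. Each step of the route is of one of two kinds.
\begin{itemize}
\item A \emph{crossing}. A plane joins $P_{i-1}$ to $P_i$, we have $\eps_i=-\eps_{i-1}$,
and the level of the plane is changed by $\eps_i$.
\item An \emph{arc} of a couple $(q,m)$. We have $\eps_i=\eps_{i-1}$, and $H$ is
deformed by $x\mapsto x+y$ with $x\in m$, $y\in q$. Here $x\in P_{i-1}$, $y\in P_i$ if
the sign is $+$, and $y\in P_{i-1}$, $x\in P_i$ if it is $-$.
\end{itemize}
A deformation $x\mapsto x+y$, with $x$ marked, $y$ unmarked and $\nu(x)>\nu(y)$, lowers
$\dim H^+\cap N^{\ge\nu(x)}$. So it gives a non-split extension of the two pieces.

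\begin{lem}\label{route}
For every piece $P$ and every sign there is a route ending at $P$ with that sign. It
uses no piece later than $P$, except possibly the twin piece when $P$ is central. It
never raises a trailing unmarked plane or lowers a trailing marked plane. It uses at
most one arc of each couple, and only to enter the outer piece, or a central piece, of
the trailing plane.
\end{lem}

\begin{proof}
We argue by induction, starting with the one-term routes on the cycle. Let $P$ be the
outer piece of a plane $p$. Take a route to the inner piece with the opposite sign and
cross $p$, unless this crossing is forbidden by the statement. It is forbidden only if
$p$ is trailing and unmarked with sign $+$, or trailing and marked with sign $-$. In
these cases take a route with the same sign to a piece of the leading plane, and follow
the arc into $P$.

For a central piece, the arc gives one sign. For the other sign, follow the arc into
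the twin piece and cross the central plane.
\end{proof}

From now on we use only these routes. After the modification, the unmarked plane of each
couple still lies weakly below the marked one. Indeed, the trailing plane has integral
level and does not move toward the leading one, while the leading plane moves by at most
$1$, to an integer. If both planes are on the cycle, their levels differ by at least $1$
and move by $\frac12$. Thus each couple satisfies \eqref{ballot} by itself, with or
without its arc. So does each mixed or unmatched plane.

Cut a route at its crossings. Every segment except the last satisfies the hypotheses of
Lemma \ref{round}, and so does each piece of the cycle other than $P_0$. The last
segment has total degree $\eps_k$. There are two ways to make Lemma \ref{round} apply to
it as well.
\begin{itemize}
\item[(A)] Change by $-\eps_k$ the level of an integral vector of $P_k$ that has not
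been moved.
\item[(B)] Take routes in $V'$ and $V''$ with opposite final signs. Join their last
pieces by a non-split extension in which the piece with sign $+$ is the quotient.
\end{itemize}
If both clusters are treated in one of these ways, the result is a semistable triple
with integral jumps.

\subsection{Configurations That Cannot Occur}

\begin{lem}\label{exclude}
None of the following occurs.
\begin{enumerate}
\item Two pieces from different clusters have a non-split extension given by maps
$(f,g)$ with $g(H^+)\subset H^+$.
\item A mixed plane of one cluster lies strictly between the planes of a couple of the
other, or strictly above an unmatched plane of the other.
\item Two non-central planes from different clusters have the same level.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we produce a semistable boundary triple with integral jumps, or contradict
Lemma \ref{graph}.

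1. Use (B), applying $1+g$ to $H$ before the arcs. This map preserves $H^+$, so
\eqref{ballot} is unaffected.

2. Let $p=(u,u^*)$ be the mixed plane, with $u$ marked. If $q=(y,y')$ is an unmatched
plane below it, use (B) with the deformation $u\mapsto u+y$. The span of $p$ and $q$
meets $H^+$ in a line, so it satisfies \eqref{ballot} at any levels.

Now let $p$ lie between the planes of a couple $(q,m)$. We use (B) with one of
\[
x\mapsto x+u^*\quad(x\in m),\qquad\qquad u\mapsto u+y\quad(y\in q).
\]
Suppose that the couple's own arc is not used. With the first deformation, the span of
$q,p,m$ satisfies \eqref{ballot} provided that $q$ ends weakly below $p$ and $m$. With
the second, it does so provided that $m$ ends weakly above $p$ and $q$.

If the couple has a leading plane, choose the deformation that involves it. The route
to the leading plane neither moves the trailing plane nor uses the arc. The other two
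planes move by at most $1$, to integers, so the proviso holds.

If both $q$ and $m$ are on the cycle, choose the deformation that involves the inner
vector of $p$, or either one if $p$ is on a cycle. Then the three planes move by at most
$\frac12$, to integers, and keep their weak order.

3. Let $c$ be the common level. If $c\notin\ZZ$, both planes lie on cycles. By
regularity they contain vectors of a common type. Exchanging these vectors gives a
regular pairing in which the two odd cycles have merged into an even one. This
contradicts Lemma \ref{graph}.

If $c\in\ZZ$, let $v',v''$ be the inner vectors. Make $(v',v'')$ a new plane and the two
outer vectors another. Use (A) in both clusters to move $v'$ and $v''$ by $+1$ if both
are marked, and by $-1$ otherwise.

If both old planes were mixed, the new ones are mixed, or form a couple in the right
order. In all other cases the new planes have the same types as the old ones. An
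unmarked plane among them has level at most $c$, and a marked one has level at least
$c$. Their partners in couples are still weakly on the correct side of $c$, and the arcs
of these couples were not used. So \eqref{ballot} holds.
\end{proof}

\begin{lem}\label{lines}
Let $(v,v')$ be a central plane of one cluster. Let $w$ be a vector of the other cluster
with the same level and type as $v$. Then $v$, $v'$ and $w$ span isomorphic
one-dimensional pieces.
\end{lem}

\begin{proof}
Exchange $v'$ and $w$ to get a new regular pairing. Apply part 2 of
Proposition \ref{spread} to the new plane $(v,w)$ and the plane of the core that was
coupled to $(v,v')$. That core is unchanged and is not symmetric. So $(v,w)$ is the
center of a symmetric component, and $w$ is a twin of $v$.

Suppose that the piece of $v$ has another basis vector $u$. Let $u''$ be its twin in the
piece of $w$. The original plane through $u$ is not central. The original plane through
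$u''$ is either the loop $(w,u'')$ or, by Lemma \ref{mirror}, mixed. So it is not central
either. These two planes have the same level, contrary to part 3 of
Lemma \ref{exclude}.
\end{proof}

\subsection{The Saturation Theorem}

\begin{prop}\label{integral}
An even datum that has a semistable boundary triple has one with integral jumps.
\end{prop}

\begin{proof}
We continue with the smallest counterexample and contradict \eqref{positive}. Let
$\mathfrak a\subset\Hom(V'',V')$ consist of the maps preserving $N$ and $H^+$. Consider
\[
\mathfrak a\to
\frac{\Hom(V'',V')}{\text{maps preserving }F}\oplus
\frac{\Hom(H^+\cap V'',H^+\cap V')}{\text{maps preserving }H}.
\]
The kernel is the space of morphisms of triples. By part 1 of Lemma \ref{exclude} and
the splitting criterion, the map is onto. The same is true with $V'$ and $V''$
interchanged.

Put $e_\lambda=\sum m'_cm''_c$ and $e_\mu=\sum_{c>0}p'_cp''_c$. The dimensions of the
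two targets add up to
\[
4n'n''-e_\lambda+\ell'\ell''-e_\mu.
\]
For the two sources, consider a pair of basis vectors, one from each cluster. If their
levels differ, the pair contributes $1$, unless the lower vector is marked and the upper
one is unmarked, when it contributes $0$. If their levels agree, it contributes $2$ for
equal types and $1$ for different types. Comparing dimensions and counting such pairs,
we obtain
\begin{multline}\label{count}
e_\lambda+e_\mu=\#\{\text{different levels, lower vector marked}\}\\
-\#\{\text{equal levels, both vectors unmarked}\}+h,
\end{multline}
where $h$ is the total dimension of the two spaces of morphisms. Each pair of isomorphic
one-dimensional pieces, one from each cluster, contributes $2$ to $h$.

We distribute the right side of \eqref{count} over pairs of planes. Two planes of
different levels contribute twice the number of marked vectors in the lower one. If the
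levels agree, one of the planes is central by Lemma \ref{exclude}, and
Lemma \ref{lines} gives the contributions
\[
\begin{array}{ll@{\qquad}ll}
\text{unmarked and mixed:}&-2+4=2,&\text{marked and mixed:}&4,\\
\text{both unmarked:}&-4+8=4,&\text{both marked:}&8.
\end{array}
\]
Next divide each cluster into groups: mixed planes, unmatched planes and couples. We
bound the contribution of two groups from different clusters.
\begin{itemize}
\item Two mixed planes contribute $2$. Two unmatched planes contribute at least $0$.
\item A mixed plane and an unmatched plane contribute $2$, because the mixed one is not
higher (part 2 of Lemma \ref{exclude}).
\item A mixed plane and a couple contribute $4$. By the same lemma the mixed plane lies
weakly below the couple, giving $2+2$, or weakly above it, giving $0+4$.
\item An unmatched plane and a couple $(q,m)$ contribute at least $4$. This is clear if
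the unmatched plane is above $m$. If it is below $m$, part 1 of
Proposition \ref{spread} forces it to have the level of $q$, and this gives $4$.
\item Two couples contribute at least $8$. If one lies entirely below the other, its
marked plane gives $4+4$. Otherwise both unmarked planes lie below both marked ones. The
two marked planes then give at least $4$. By part 1 of Proposition \ref{spread}, the
unmarked planes or the marked planes have equal levels, which gives $4$ more.
\end{itemize}
In each case the contribution is at least twice the product of the numbers of planes in
the two groups, less $2$ if both groups are unmatched planes. A cluster has $n$ planes,
of which $z=n-\ell$ are unmatched. Therefore
\[
e_\lambda+e_\mu\ge2n'n''-2z'z''.
\]
This says that $B\le0$, contradicting \eqref{positive}.
\end{proof}

Combining Propositions \ref{degenerate}, \ref{integral} and \ref{lift}, we arrive at the
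main result.

\begin{thm}\label{main}
Let $n\ge1$. The representation $U_\mu$ of $Sp(2n,\CC)$ occurs in the restriction of
$V_\lambda$ if and only if $|\lambda|\equiv|\mu|\pmod2$ and $U_{k\mu}$ occurs in
$V_{k\lambda}$ for some $k\ge1$. In other words, the pair
$Sp(2n,\CC)\subset SL(2n,\CC)$ has the saturation property.
\end{thm}

Admissibility is equivalent to $\mu$ lying in the moment polytope of the coadjoint orbit
of $\lambda$ (see \cite{BS}). With
$J=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$ in $n\times n$ blocks, the
theorem can therefore be stated in terms of matrices.

\begin{cor}
The representation $U_\mu$ occurs in $V_\lambda$ if and only if
$|\lambda|\equiv|\mu|\pmod2$ and there is a Hermitian matrix $X$ with eigenvalues
$\lambda_1,\dots,\lambda_{2n}$ such that $X-JX^TJ^{-1}$ has eigenvalues
$\pm\mu_1,\dots,\pm\mu_n$.
\end{cor}

\end{document}
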